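\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}

\renewcommand{\o}{{\mathcal O}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\tors}{\operatorname{tors}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\ass}{\operatorname{Ass}}
\newcommand{\assc}{\operatorname{\overline{ass}}}

\begin{document}

\title{Coherence of hulls and orders of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $(R,m)$ be a 1-dimensional, Noetherian, local domain and $0\neq f\in m$. The fractions $1/f^n$ are all regular on the punctured spectrum, so the regular functions there do not form a finite $R$-module. A theorem of Koll\'ar \cite{Kol17} says that, up to localization and completion, this example accounts for every failure of coherence of a push-forward from an open set.

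We give a short proof that finds the example directly. If there are sections with poles of arbitrarily high order along $(f=0)$, then suitably chosen numerators converge, in some completion, to an element $t\neq 0$ such that every $t/f^n$ is a section. By the principal ideal theorem, such a $t$ has 1-dimensional support.

\begin{defn}\label{hull.defn}
We use the terminology of \cite{Kol17}. Fix a coherent sheaf $F$ on a Noetherian scheme $X$. For a closed subscheme $Z$, with complement $j:X\setminus Z\to X$, the {\it local hull} is
$$
F^{(**)}_Z:=j_*\bigl(F|_{X\setminus Z}\bigr),
$$
and $\tors_ZF$ is the kernel of $F\to F^{(**)}_Z$. The same construction for the stalk $F_x$ and the closed point of $X_x:=\spec\o_{x,X}$ gives the {\it punctual hull} $F^{(**)}_x$.

We write $\assc(F)$ for the set of integral, closed subschemes whose generic points are associated to $F$. The dimension of a prime $P\subset R$ means $\dim R/P$.
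\end{defn}

\begin{thm}[{\cite[Thm.2]{Kol17}}]\label{local.thm}
With $X,Z,F$ as above, suppose that $\tors_ZF=0$. Then each of the following conditions implies all the others.
\begin{enumerate}
\item $F^{(**)}_Z$ is coherent.
\item $F^{(**)}_x$ is coherent for all $x\in Z$.
\item $H^1_x(X_x,F_x)$ is of finite length for all $x\in Z$.
\item No associated prime of $\hat F_x$ has dimension 1, for all $x\in Z$.
\item $(\o_W)^{(**)}_{Z\cap W}$ is coherent for all $W\in\assc(F)$.
\item $(\o_W)^{(**)}_x$ is coherent for all $W\in\assc(F)$, $x\in Z\cap W$.
\item $H^1_x(W_x,\o_{W_x})$ is of finite length for all $W\in\assc(F)$, $x\in Z\cap W$.
\item No associated prime of $\hat\o_{x,W}$ has dimension 1, for all $W\in\assc(F)$, $x\in Z\cap W$.
\end{enumerate}
\end{thm}

We also prove the global version, which needs two more notions.

\begin{defn}\label{global.defn}
Set $S:=\supp F$. The codimension of $x$ in $S$ is $\dim\o_{x,S}$. The local sections of $F$ with nowhere dense support in $S$ form a subsheaf $\emb F$. A {\it coherent hull} of $F$ is a coherent, $S_2$ sheaf $G\supset F/\emb F$ that has support $S$ and agrees with $F/\emb F$ at the points of codimension $\leq 1$ in $S$.

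We say that $S$ satisfies {\it codimension 1 purity} if no point has codimension $\geq 2$ in $S$ but codimension 1 in one of the irreducible components of $S$.
\end{defn}

\begin{thm}[{\cite[Thm.4]{Kol17}}]\label{global.thm}
If a Noetherian scheme $X$ has one of the following properties, then it has all three.
\begin{enumerate}
\item The coherent sheaves that admit a coherent hull are exactly those whose support satisfies codimension 1 purity.
\item The structure sheaf of each integral subscheme admits a coherent hull.
\item Each integral subscheme $W\subset X$ satisfies both of the following.
\begin{enumerate}
\item Some dense, open subscheme of $W$ is $S_2$.
\item If $\dim\o_{x,W}\geq 2$, then no associated prime of $\hat\o_{x,W}$ has dimension 1.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{say}[What is simpler here?]
The proof of Theorem \ref{local.thm} in \cite{Kol17} reduces by d\'evissage to complete local domains. It then uses that these have finite normalization and are universally catenary. The local hull is built by Noetherian induction, extending one punctual modification at a time; see also \cite[Tag 0BK3]{Stacks}. Another route is to combine Grothendieck's finiteness theorem \cite[Exp.VIII]{SGA2} with the local-global principle of Faltings \cite{Fal81}. This needs Cohen's structure theorem and local duality.

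The proof below uses none of these tools. It treats an arbitrary $F$ directly and never modifies it. Complete rings enter only because a series $\sum f^ia_i$ has to converge. Besides basic facts on associated primes, we need the faithful flatness of completion and Krull's intersection and principal ideal theorems.
\end{say}

\begin{say}[Earlier work]
Theorem \ref{local.thm} sharpens \cite[IV.5.11.1]{EGA}. For $F=\o_X$ and $X$ affine, the local hull is an ideal transform. In that setting the role of the 1-dimensional associated primes of completions is much older; see \cite{FR70, Nis79, Bro80, Sch86} and \cite[Chap.X]{McA83}. I have not compared the proofs in these five sources with the one below, and I claim no priority for its individual steps.

The closest antecedents that I know are the following. The module $T$ in the proof of Proposition \ref{punct.prop} is $\varprojlim H^0_m(M/f^nM)$, a case of the formal local cohomology described by Schenzel \cite[Sec.4]{Sch07}. The way we find an element in it is the Mittag-Leffler argument familiar from Chevalley's lemma \cite{Che43}. Lemma \ref{loc.lem} is an elementary form of Faltings's principle for $H^1$; compare \cite[Sec.9.6]{BS13}. Lemma \ref{ass.lem} is a case of \cite[Thm.23.2]{Mat86}. The choice of the center $Z$ in Section \ref{global.sec} is taken from \cite{Kol17}. All of these steps are proved here.
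\end{say}

\section{Proof of Theorem \ref{local.thm}}

First we restate coherence as a bound on the order of poles. For an ideal $I$ and a module $N$, let $\tors_IN$ be the submodule of elements killed by a power of $I$.

\begin{say}[Polar parts]\label{polar.say}
Suppose that $X=\spec R$, $Z=V(I)$ and $F$ is given by a finite module $M$ with $\tors_IM=0$. By prime avoidance there is an $f\in I$ that is not a zero divisor on $M$. Thus $M\subset M_f$. Write $[s]$ for the class of $s\in M_f$ modulo $M$ and set
$$
H:=\tors_I(M_f/M).
$$
Since $X\setminus Z$ contains $(f\neq 0)$, the module of sections of $\widetilde{M_f}$ over $X\setminus Z$ is $M_f$. Such a section $s$ lies in the subsheaf $F$ iff $[s]$ vanishes on $X\setminus Z$, that is, iff $[s]\in H$. Therefore
$$
H=H^0(X\setminus Z,F)/M=H^1_Z(X,F).
\eqno{(\ref{polar.say}.1)}
$$
This module is the increasing union of the finite modules
$$
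H_n:=\{h\in H: f^nh=0\}=\tors_I(f^{-n}M/M)\cong\tors_I(M/f^nM),
$$
which gives the following.

\medskip
{\it Claim \ref{polar.say}.2.} $F^{(**)}_Z$ is coherent $\Leftrightarrow$ $H$ is finite $\Leftrightarrow$ a power of $f$ kills $H$. \qed
\medskip

If the annihilator of $h\in H$ is prime, then it contains $f$, so $h\in H_1$. Hence
$$
\ass H=Z\cap\ass(M/fM)=\{x\in Z:\depth_xF=1\}\quad\mbox{is finite.}
\eqno{(\ref{polar.say}.3)}
$$
\end{say}

The main step is the punctual case.

\begin{prop}\label{punct.prop}
In (\ref{polar.say}), assume that $(R,m)$ is local and $I=m$. Then a power of $f$ kills $H$ iff no associated prime of $\hat M$ has dimension 1.
\end{prop}

Proof. Passing to $\hat M$ replaces $H$ by $H\otimes_R\hat R$. By faithful flatness we may thus assume that $R$ is complete. Note that each $H_n$ has finite length.

Suppose that the annihilator of $t\in M$ is a 1-dimensional prime $P$. Then $f\notin P$, so $P+(f^n)$ is $m$-primary for $n\geq 1$. This ideal kills $[t/f^n]$, hence $[t/f^n]\in H$. If we had $f^cH=0$, then $t\in f^{n-c}M$ for every $n>c$, and $t=0$ by Krull's intersection theorem. So no power of $f$ kills $H$.

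Conversely, suppose that $f^kH\neq 0$ for every $k$, and set $E:=\bigcap_kf^kH$. Since $H_n$ has finite length,
$$
H_n\cap E=H_n\cap f^kH\quad\mbox{for all large $k$, depending on $n$.}
\eqno{(\ref{punct.prop}.1)}
$$
Every nonzero submodule of $H$ meets $H_1$ nontrivially, so there is a nonzero $h_1\in H_1\cap E$. Given $h_n\in H_n\cap E$, write $h_n=fh_{n+1}$ with $h_{n+1}\in f^kH$ and $k$ large. Then $h_{n+1}\in H_{n+1}\cap E$ by (\ref{punct.prop}.1), and we can continue.

Write $h_n=[t_n/f^n]$ with $t_n\in M$. The equation $fh_{n+1}=h_n$ says that $t_{n+1}-t_n=f^na_n$ for some $a_n\in M$. The series $t:=t_1+\sum_{i\geq 1}f^ia_i$ converges in $M$, and $t-t_n\in f^nM$. Thus $[t/f^n]=h_n$ for every $n$, and $t$ is a nonzero element of the submodule
$$
T:=\bigl\{s\in M: [s/f^n]\in H\ \mbox{ for every } n\bigr\}.
$$
If $s\in M$ and $fs\in T$, then $s\in T$. So $s\mapsto[s/f]$ embeds $T/fT$ into $H_1$, which has finite length. By the principal ideal theorem, $\dim T\leq 1$. Take any associated prime of $T$. It is associated to $M$, so it does not contain $f$ and differs from $m$. Its dimension is therefore 1. \qed

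\medskip
The next lemma passes from the points of $Z$ to $Z$ itself.

\begin{lem}\label{loc.lem}
In (\ref{polar.say}), a power of $f$ kills $H$ iff, for each $P\in Z$, some power of $f$ kills $\tors_P(H_P)$.
\end{lem}

Proof. Only the ``if'' part needs an argument. The sets $\ass(f^nH)$ decrease with $n$ and are finite by (\ref{polar.say}.3), so they are constant for $n\geq c$, say. If $f^cH\neq 0$, let $P$ be a minimal element of $\ass(f^cH)\subset Z$. The only associated prime of $f^cH_P$ is $PR_P$, hence $f^cH_P\subset\tors_P(H_P)$. Then $f^nH_P=0$ for large $n$, which contradicts $P\in\ass(f^nH)$. \qed

\medskip
To compare $F$ with the sheaves $\o_W$ we recall a standard formula.

\begin{lem}\label{ass.lem}
A finite module $M$ over a Noetherian, local ring $R$ satisfies
$$
\ass_{\hat R}\hat M=\textstyle{\bigcup_{P\in\ass M}}\ \ass_{\hat R}\bigl(\hat R/P\hat R\bigr).
$$
\end{lem}

Proof. Completing the injections $R/P\hookrightarrow M$ gives $\supset$. Conversely, let a prime $Q$ be the annihilator of $t\in\hat M$. Set $P:=Q\cap R$ and $N:=\{s\in M:Ps=0\}$. By flatness $t\in\hat N$, so $Q\in\ass\hat N$. Now $N_P\cong k(P)^r$ for some $r$, hence $\hat N_Q\cong(\hat R/P\hat R)_Q^r$. Thus $Q\in\ass(\hat R/P\hat R)$ and $r>0$. The latter means that $P\in\ass M$. \qed

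\begin{say}[Proof of Theorem \ref{local.thm}]
Conditions (1--4) are local on $X$, so we can compare them in the setting of (\ref{polar.say}). Let $x\in Z$ correspond to the prime $P\supset I$. The construction of (\ref{polar.say}), applied to $M_P$, the ideal $PR_P$ and the same $f$, yields the module
$$
H^1_x(X_x,F_x)=\tors_P\bigl((M_f/M)_P\bigr)=\tors_P(H_P).
$$
It is finite over $R_P$ iff it has finite length. By (\ref{polar.say}.2) and Proposition \ref{punct.prop}, each of (2), (3) and (4) holds at $x$ iff a power of $f$ kills $\tors_P(H_P)$. By Lemma \ref{loc.lem} and (\ref{polar.say}.2), this happens for all $x\in Z$ iff (1) holds. So (1--4) are equivalent.

No $W\in\assc(F)$ is contained in $Z$. Thus what we have just proved applies to $(W,Z\cap W,\o_W)$, and (5--8) are equivalent. Finally, Lemma \ref{ass.lem} for $M=F_x$ gives (4) $\Leftrightarrow$ (8). \qed
\end{say}

\section{Global hulls}\label{global.sec}

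We begin with a criterion for a single sheaf. For torsion free sheaves, related statements are in \cite[Thm.17]{Kol18}.

\begin{prop}\label{one.sheaf.prop}
Let $F$ be a coherent sheaf on a Noetherian scheme, with $\emb F=0$ and support $S$. Then $F$ has a coherent hull iff
\begin{enumerate}
\item $F$ is $S_2$ on a dense, open subset $U\subset S$ and
\item no associated prime of $\hat F_x$ has dimension 1 if $x$ has codimension $\geq 2$ in $S$.
\end{enumerate}
\end{prop}

Proof. Let $G\supset F$ be a coherent hull. Then (1) holds with $U:=S\setminus\supp(G/F)$. If $x$ has codimension $\geq 2$, then $\depth_xG\geq 2$, so $H^1_x(X_x,G_x)=0$ by (\ref{polar.say}.3). By Proposition \ref{punct.prop}, no associated prime of $\hat G_x$ has dimension 1. The same then holds for its submodule $\hat F_x$.

Conversely, assume (1) and (2). Let $B$ be the set of points of codimension $\geq 2$ in $S$ where $F$ has depth 1. It lies in $S\setminus U$, which contains no associated point of $F$. So $B$ is finite, by (\ref{polar.say}.3) applied to $S\setminus U$ on affine charts. Hence every point of the closure $Z:=\bar B$ has codimension $\geq 2$ in $S$, and $G:=F^{(**)}_Z$ is coherent by (2) and Theorem \ref{local.thm}.

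The sheaf $G$ contains $F$ and has support $S$. Outside $Z$ it equals $F$, which is $S_2$ there by the choice of $B$. Since $G$ is its own local hull along $Z$, (\ref{polar.say}.1) and (\ref{polar.say}.3) show that it has depth $\geq 2$ at every point of $Z$. Thus $G$ is a coherent hull. \qed

\begin{say}[Proof of Theorem \ref{global.thm}]
The conditions on $W$ pass to open subschemes, so we only consider closed $W$. Irreducible sets satisfy codimension 1 purity, hence (1) $\Rightarrow$ (2). Proposition \ref{one.sheaf.prop} for $F=\o_W$ gives (2) $\Leftrightarrow$ (3).

Assume (3) and let $F$ be coherent. Dividing by $\emb F$ changes neither the support $S$ nor the hull, so let $\emb F=0$. Then $\assc(F)$ consists of the irreducible components $W$ of $S$.

The stalk of $F$ at the generic point of $W$ has finite length. A composition series extends, over a neighborhood of this point, to a filtration of $F$ whose graded pieces are isomorphic to $\o_W$. By (3.a) we can shrink the neighborhood until $\o_W$ is $S_2$, and then so is $F$. Thus (\ref{one.sheaf.prop}.1) always holds.

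By Lemma \ref{ass.lem}, condition (\ref{one.sheaf.prop}.2) asks that $\hat\o_{x,W}$ have no associated prime of dimension 1 whenever $x\in W$ has codimension $\geq 2$ in $S$. Such an $x$ is not the generic point of $W$. If $\dim\o_{x,W}\geq 2$, the requirement is met by (3.b). If $\dim\o_{x,W}=1$, it fails, since $\hat\o_{x,W}$ then has a minimal prime of dimension 1. So (\ref{one.sheaf.prop}.2) is equivalent to codimension 1 purity for $S$, and (1) follows. \qed
\end{say}

\begin{say}[The pure version]
Suppose that $X$ has a dimension function $\delta$. The {\it pure hull} of $F$ is the hull of the quotient $F'$ of $F$ by the sections whose support has dimension $<\dim F$. A point $x$ has the same codimension $\dim F-\delta(x)$ in every irreducible component of $\supp F'$ that contains it, so codimension 1 purity is automatic. Thus (\ref{global.thm}.1) implies that all pure hulls are coherent, and this in turn implies (\ref{global.thm}.2). We recover \cite[Thm.7]{Kol17}.
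\end{say}

\end{document}
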